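\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\op}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Competitive erosion with cyclic antagonism]{Competitive erosion with cyclic antagonism: the growth exponent does not depend on the number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random walkers of $m\ge3$ colours leave the origin of $\Zd$ in turn. Each of them stops at the first site that is white or carries the preceding colour in a fixed cycle, and paints it with its own colour. Ganguly, Levine and Sarkar asked how fast the painted region grows for three colours on the line. We prove that $n$ walkers paint of order $n^{1/4}$ sites. More generally, in every dimension and for every $m$, the painted region has radius of order $n^{1/(2d+2)}$, and each colour occupies of order $n^{d/(2d+2)}$ sites. We also prove that the total number of steps is of order $n$, and that only $O(nr^{-d})$ of them are made at distance larger than $r$ from the origin.
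\end{abstract}

\maketitle

\section{Introduction}

Walkers of three colours leave the origin of $\Zd$ one after the other. As in the game of rock, paper and scissors, each colour beats one of the two others. A walker moves at random until it meets a site that is still white or carries the colour it beats. It paints this site and disappears. How fast does the painted region grow? Ganguly, Levine and Sarkar raised this question, on the line, at the end of~\cite{GLS}.

When there is one colour and walkers stop only at white sites, the process is internal diffusion limited aggregation. Every walker then paints a new site, and the cluster is close to a ball~\cite{LBG}, with at most logarithmic errors for $d\ge2$~\cite{AG,JLS}.

With two colours that beat each other, one obtains the competitive erosion of Propp. The case of distant sources was treated on the cylinder by Ganguly, Levine, Peres and Propp~\cite{GLPP}, and in planar domains by Ganguly and Peres~\cite{GP}. The case of a common source was solved on $\Z$ in~\cite{GLS}: the number of painted sites, divided by $n^{1/4}$, converges in law to a functional of two Brownian motions. That proof uses the combinatorics of two colours on a line. The authors of~\cite{GLS} list the cyclic rule and the higher dimensions among their open questions, and suggest the exponent $d/(2d+2)$ for two colours on $\Zd$. We know of no earlier result on the cyclic rule.

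The aim of this paper is to find the order of growth under the cyclic rule, for any number of colours and in any dimension.

The lower bound comes from a martingale, as in~\cite{GLS}. Each colour has a dipole moment that performs a simple random walk. A region of radius $R$ can hold a moment of order $R^{d+1}$ at most, so $R^{d+1}$ is at least of order $\sqrt n$.

The upper bound is harder. A walker may cross colours other than its own. Moreover, a site that runs through the whole cycle returns to its former state, and leaves no trace in the moments. One could therefore imagine large waves of colour, like those seen in cyclic particle systems~\cite{BG}, that turn for ever and carry a steady flow of walkers to the boundary.

We exclude these waves with a one-sided estimate. The walkers that remove a given colour cannot cross it. We deduce that the electrostatic potential of this colour can hardly increase, except through the noise near the origin. Since the potentials of all the colours add up to zero, they can hardly decrease either. The large-scale picture thus stays nearly frozen for long periods, and during such a period few walkers travel far.

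To measure the increase of a potential, we use its squared distance to a convex set, in the manner of Blackwell's approachability theorem~\cite{Bla}. The projection on this set solves an obstacle problem, a tool which is classical for internal aggregation~\cite{LP}.

\subsection*{General notations}
We write $|x|$ for the Euclidean norm and $B(x,r)=\{y\in\Zd:\ |y-x|\le r\}$. Balls are centred at lattice points. For functions on $\Zd$, we set $\langle f,g\rangle=\sum_x f(x)g(x)$ and
$$\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x)),\qquad
\mathcal E(f)=\frac1{2d}\sum_{\{x,y\}:\,x\sim y}(f(y)-f(x))^2 .$$
The indicator of the point $x$ is $\delta_x$. The letters $c,C$ denote positive constants that depend only on the dimension and on the number of colours. They may change from line to line.

\subsection*{Construction of the model}
Fix $d\ge1$ and $m\ge3$. The colours are the elements of $\Z/m\Z$. At the beginning, all the sites of $\Zd\setminus\{0\}$ are white. The origin is neither white nor ever painted.

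A \emph{walker of colour $j$} performs a simple random walk from $0$, with fresh randomness, until it hits a site that is white or has colour $j-1$. This site takes colour $j$, and only then does the next walker start. A \emph{round} consists of $m$ walkers, one of each colour. Their order in each round is prescribed in advance and is otherwise arbitrary. The model of~\cite{GLS} corresponds to $d=1$, $m=3$ and a periodic order.

We use the following notations:
\begin{itemize}
\item $\F_k$ is the $\sigma$-field generated by the first $k$ rounds;
\item $X_k^j$ is the site painted by the walker of colour $j$ in round $k$;
\item $u_k^j(x)$ is the number of steps that this walker makes from the site $x$;
\item $N_n^j$ is the number of sites of colour $j$ after $n$ rounds;
\item $\rho_n$ is the largest norm of a painted site after $n$ rounds, with $\rho_0=0$.
\end{itemize}

\subsection*{Statement of results}
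Our main result gives the size of the painted region. It also shows that every colour holds a positive share of it.

\begin{theorem}\label{main}
For every $\epsilon>0$, there exist $K$ and $n_0$ such that, for each $n\ge n_0$, with probability at least $1-\epsilon$,
$$K^{-1}n^{\frac1{2d+2}}\le\rho_n\le Kn^{\frac1{2d+2}}$$
and
$$\forall j\in\Z/m\Z\qquad K^{-1}n^{\frac d{2d+2}}\le N_n^j\le Kn^{\frac d{2d+2}}.$$
\end{theorem}

For $d=1$ and $m=3$, the number of painted sites is thus of order $n^{1/4}$, which answers the question of~\cite{GLS}. The second result says where the walkers spend their time.

\begin{theorem}\label{activity}
For every $\epsilon>0$, there exists $K$ such that, for all $n\ge1$ and $r\ge1$,
$$\P\Big(\sum_{k\le n}\sum_j\sum_{x}u_k^j(x)>Kn\Big)\le\epsilon
\quad\text{and}\quad
\P\Big(\sum_{k\le n}\sum_j\sum_{|x|>r}u_k^j(x)>\frac{Kn}{r^d}\Big)\le\epsilon.$$
\end{theorem}

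\subsection*{Organization of the paper}
Section~\ref{prelim} collects estimates on random walks and introduces the charge of a colour. Section~\ref{obstacle} studies the obstacle problem, and is deterministic. The central estimate, on the number of steps made far from the origin, is proved in Section~\ref{core}. Both theorems are deduced from it in Section~\ref{size}.

\section{Preliminary results}\label{prelim}

\subsection{Random walk estimates}
Let $(Y_t)$ be simple random walk, with law $\P_x$ when it starts from $x$. We recall four standard facts, for which we refer to~\cite{Bar,LL}.

\begin{prop}\label{standard}
The following bounds hold for all $t\ge1$ and $\ell\ge1$.
\begin{enumerate}
\item $\P_x(Y_t=y)\le Ct^{-d/2}\exp(-c|x-y|^2/t)$.
\item From any starting point, the mean exit time from $B(x,\ell)$ is at most $C\ell^2$.
\item For $y,z\in B(x,\ell)$, the walk started from $y$ visits $z$ at least $c\ell^{2-d}$ times on average before it leaves $B(x,2\ell)$.
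\item If $\Delta g=0$ on $B(x,\ell)$, then $g(x)^2\le C\ell^{-d}\sum_{y\in B(x,\ell)}g(y)^2$.
\end{enumerate}
\end{prop}

Let $\Lambda$ be a finite set that contains $0$, and let $\tau$ be the exit time from $\Lambda$. Denote by $u(x)$ the number of times $t<\tau$ such that $Y_t=x$, and set $S(r)=\sum_{|x|>r}u(x)$. For every function $f$, optional stopping gives
\begin{equation}\label{dynkin}
\E_0[f(Y_\tau)]-f(0)=\E_0\langle u,\Delta f\rangle .
\end{equation}
Given the past, a walker of colour $j$ is such a stopped walk. The set $\Lambda$ then consists of the origin and of the painted sites whose colour is not $j-1$.

The first lemma says that a walker does not stay long in a ball that contains many sites at which it must stop.

\begin{lemma}\label{absorb}
Let $\ell\ge1$ and $\alpha>0$. Assume that $B(x,2\ell)$ contains at least $\alpha\ell^d$ sites outside $\Lambda$.
\begin{enumerate}
\item From any point of $B(x,2\ell)$, the walk hits $\Lambda^c$ before it leaves $B(x,4\ell)$ with probability at least $c\alpha$.
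\item $\E_0\sum_{y\in B(x,2\ell)}u(y)\le C\alpha^{-1}\ell^2\,\P_0(Y_\tau\in B(x,4\ell))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Count the visits of the unstopped walk to $B(x,2\ell)\setminus\Lambda$ before it leaves $B(x,4\ell)$. By Proposition~\ref{standard}, their mean number is at least $c\alpha\ell^2$. It is also at most $C\ell^2$ times the probability that there is such a visit. This proves (1).

For (2), start an attempt when the walk is about to step from a site of $B(x,2\ell)$ and no attempt is running. End the attempt when the walk is stopped or leaves $B(x,4\ell)$. Each attempt has mean duration at most $C\ell^2$. By (1), it ends with a stop in $B(x,4\ell)$ with conditional probability at least $c\alpha$. The mean number of attempts is therefore at most $C\alpha^{-1}\P_0(Y_\tau\in B(x,4\ell))$.
\end{proof}

\begin{lemma}\label{far}
We have $\E_0|Y_\tau|^2=\E_0\tau$ and, for every $r\ge2$,
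\begin{enumerate}
\item $\P_0(\max_{t\le\tau}|Y_t|\ge2r)\le Cr^{-2}\,\E_0S(r)$;
\item $\E_0[|Y_\tau|^2\1_{\{|Y_\tau|\ge2r\}}]\le C\,\E_0S(r)$;
\item $\E_0\tau\le Cr^2+C\,\E_0S(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity is~\eqref{dynkin} with $f(x)=|x|^2$.

Next, let $f(x)=\max(|x|-r-1,0)^2$. Then $\Delta f(x)\le\1_{\{|x|>r\}}$, and $f(x)\ge|x|^2/16$ when $|x|\ge2r$. This gives (2). Applied to the set $\Lambda\cap\{|x|<2r\}$, it also gives (1).

For (3), take $f(x)=r^2\psi(x/r)$, where $\psi$ is a fixed smooth function with compact support such that $\psi(y)=|y|^2$ for $|y|\le2$. Then $\Delta f=1$ on $B(0,r)$, while $|\Delta f|\le C$ and $|f|\le Cr^2$ everywhere.
\end{proof}

\subsection{The charge of a colour}
Sites of colour $j$ are created by walkers of colour $j$, and removed by walkers of colour $j+1$. We define the \emph{charge} of colour $j$ after $n$ rounds by
$$q_n^j=\sum_{k=1}^n\big(\delta_{X_k^j}-\delta_{X_k^{j+1}}\big).$$
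Note that $\sum_jq_n^j=0$. Let $a_n^j$ be the indicator of the sites that have colour $j$ after $n$ rounds. Let $e_n^j$ be the indicator of the sites that are painted by then and whose first colour was $j$.

\begin{lemma}\label{charge}
We have $q_n^j=a_n^j-e_n^{j+1}$. Consequently:
\begin{enumerate}
\item for $k\le n$, we have $q_n^j-q_k^j\le a_n^j-a_k^j\le a_n^j\le1$;
\item $N_n^j$ is non-decreasing in $n$, and $\sum_x|q_n^j(x)|\le2N_n^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The successive colours of a site form a list $i,i+1,i+2,\dots$. In this list, each $j$ is followed by $j+1$ unless it is the last term. Each $j+1$ is preceded by $j$ unless it is the first term. This proves the formula.

Since $e_n^{j+1}$ is non-decreasing in $n$, we get (1). Since $\sum_xq_n^j(x)=0$, we have $N_n^j=\sum_xe_n^{j+1}(x)$, and (2) follows.
\end{proof}

\section{An obstacle problem for the potential of a charge}\label{obstacle}

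In this section, we fix a scale $r\ge1$ and two parameters $L\ge1$ and $\epsilon\in(0,1)$. We set
\begin{equation}\label{defs}
s=\tfrac12(\epsilon/L)^{1/d}\,r,\qquad \lambda=\epsilon^2L^{-1}r^{d+2},
\end{equation}
and we assume that $s\ge8$. The constants $c,C$ do not depend on $r$, $L$ or $\epsilon$.

\subsection*{Definitions}
To treat all dimensions together, we kill the walk at a small rate outside $B(0,r)$. Let $V(x)=(Lr)^{-2}\1_{\{|x|>r\}}$ and $\op=-\Delta+V$. The Green function of $\op$ is the symmetric non-negative kernel
$$G(x,y)=\sum_{t\ge0}\E_x\Big[\1_{\{Y_t=y\}}\prod_{i=0}^t\frac1{1+V(Y_i)}\Big].$$
We write $\|w\|^2=\langle w,\op w\rangle=\mathcal E(w)+\langle V,w^2\rangle$.

\begin{lemma}\label{green}
There exists $L_0$, depending only on $d$, such that the following holds for $L\ge L_0$. The operator $G$ is bounded on $\ell^2(\Zd)$. For every ball $B$ of radius at most $4r$ and every $w\in\ell^2(\Zd)$,
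$$\sup G\1_B\le CLr^2\qquad\text{and}\qquad\sum_{x\in B}|w(x)|\le CL^{1/2}r^{d/2+1}\|w\|.$$
\end{lemma}

\begin{proof}
Let $t_0=\lceil(Lr)^2\rceil$. By looking at the first coordinate, we see that $\P_x(Y_t\in B)\le Cr/\sqrt{t+1}$. The mean time spent in $B$ before time $t_0$ is therefore at most $CLr^2$.

Apply this to $B(0,r)$. If $L$ is large, then with probability at least $1/2$ the walk spends half of these $t_0$ units of time outside $B(0,r)$. In that case, $\prod_{i<t_0}(1+V(Y_i))^{-1}\le2^{-1/2}$. Summing over successive blocks of $t_0$ steps, we obtain $G\1_B\le CLr^2$ and $G\1\le Ct_0$. The second bound and the symmetry of $G$ show that $G$ is bounded on $\ell^2$.

Finally, let $g=\operatorname{sign}(w)\1_B$. By the Cauchy--Schwarz inequality,
$$\langle w,g\rangle\le\|w\|\langle g,Gg\rangle^{1/2}\le\|w\|\langle\1_B,G\1_B\rangle^{1/2},$$
which gives the last claim.
\end{proof}

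From now on, $L\ge L_0$. The obstacle is the function
$$b=\beta s^d\,G(0,\cdot),$$
where $\beta$ depends only on $d$ and is chosen in the next lemma. We say that $\theta:\Zd\to\mathbb R$ is \emph{admissible} if it has finite support and $\theta\le1$. For such a $\theta$, we define
$$J(\theta)=\max_{\mu\in\ell^2,\ \mu\ge0}\Phi_\theta(\mu),\qquad
\Phi_\theta(\mu)=\langle\mu,G\theta-b\rangle-\tfrac12\langle\mu,G\mu\rangle .$$
Since $\op$ is bounded, the form $\langle\mu,G\mu\rangle$ is coercive, and the maximum is attained at a unique point $\mu_\theta$. We set $v_\theta=G\mu_\theta\ge0$. The first order conditions read
\begin{equation}\label{kkt}
z_\theta:=v_\theta+b-G\theta\ge0\qquad\text{and}\qquad\mu_\theta z_\theta=0 .
\end{equation}
They imply $J(\theta)=\frac12\|v_\theta\|^2$. Note also that $J(0)=0$. Geometrically, $2J(\theta)$ is the squared distance from the potential $G\theta$ to the set of functions that lie below $b$.

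\begin{lemma}\label{support}
One can choose $\beta$ such that, for every admissible $\theta$, we have $\mu_\theta\le\max(\theta,0)$ everywhere and $\mu_\theta=0$ on $B(0,s)$.
\end{lemma}

\begin{proof}
We have $\op z_\theta=\mu_\theta+\beta s^d\delta_0-\theta$. If $\mu_\theta(x)>0$, then the non-negative function $z_\theta$ vanishes at $x$. Hence $\op z_\theta(x)\le0$, and so $\mu_\theta(x)\le\theta(x)$.

On $B(0,2s)$, we have $V=0$, so $-\Delta z_\theta\ge\beta s^d\delta_0-1$. Since $z_\theta\ge0$ outside this ball, items (2) and (3) of Proposition~\ref{standard} give $z_\theta\ge c\beta s^2-Cs^2$ on $B(0,s)$. This is positive for $\beta$ large, and we conclude by~\eqref{kkt}.
\end{proof}

The next lemma bounds the effect of one round on $J$. The point is that a walker which stops near the origin has a very small second order effect.

\begin{lemma}\label{increment}
Let $\theta$ and $\theta'=\theta+\delta_x-\delta_y$ be admissible. Then
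$$J(\theta')\le J(\theta)+v_\theta(x)-v_\theta(y)+C\big(\omega(x)+\omega(y)\big),$$
where $\omega(x)=s^{-d}|x|^2+s^{-1}|x|^2\1_{\{|x|>s/2\}}$.
\end{lemma}

\begin{proof}
Let $\nu=\mu_{\theta'}-\mu_\theta$ and $w=G\nu=v_{\theta'}-v_\theta$. By~\eqref{kkt}, we have $\langle\nu,z_\theta\rangle\ge0$. Therefore
$$\Phi_\theta(\mu_{\theta'})=J(\theta)-\langle\nu,z_\theta\rangle-\tfrac12\|w\|^2\le J(\theta)-\tfrac12\|w\|^2 .$$
Since $J(\theta')=\Phi_\theta(\mu_{\theta'})+v_{\theta'}(x)-v_{\theta'}(y)$, we get
$$J(\theta')\le J(\theta)+v_\theta(x)-v_\theta(y)+\big(w(x)-w(y)-\tfrac12\|w\|^2\big).$$
It is thus enough to prove that $|w(x)-w(0)|^2\le C\omega(x)\,\mathcal E(w)$ for every $x$.

Join $0$ to $x$ by a monotone lattice path. Its length is at most $\sqrt d\,|x|$. If $|x|>s/2$, the Cauchy--Schwarz inequality along the path gives the bound $C|x|\mathcal E(w)\le Cs^{-1}|x|^2\mathcal E(w)$.

Assume now that $|x|\le s/2$. By Lemma~\ref{support}, $w$ is harmonic on $B(0,s)$. Its discrete partial derivatives are then harmonic on $B(0,s-1)$. By Proposition~\ref{standard}(4), their squares are at most $Cs^{-d}\mathcal E(w)$ on $B(0,s/2)$. Summing along the path gives the bound $Cs^{-d}|x|^2\mathcal E(w)$.
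\end{proof}

The functional $J$ only sees upper bounds on the potential. Lower bounds are obtained by using all the colours together.

\begin{lemma}\label{small}
\leavevmode
\begin{enumerate}
\item If $\theta$ is admissible and $J(\theta)\le\lambda$, then $v_\theta\le Cr^2$.
\item Let $(\theta^j)_{j\in\Z/m\Z}$ be admissible, with $\sum_j\theta^j=0$ and $J(\theta^j)\le\lambda$ for every $j$. Then, for every $j$,
$$\sum_{x\in B(0,4r)}|G\theta^j(x)|\le C\epsilon r^{d+2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $J(\theta)\le\lambda$, then Lemma~\ref{green} and~\eqref{defs} give, for every ball $B$ of radius at most $4r$,
\begin{equation}\label{vsum}
\sum_{x\in B}v_\theta(x)\le C\epsilon r^{d+2}.
\end{equation}
We have $-\Delta v_\theta=\mu_\theta-Vv_\theta\le1$. Hence $v_\theta(x)\le t+\E_xv_\theta(Y_t)$ for every $t$. Take $t=\lceil r^2\rceil$ and cover $\Zd$ by balls of radius $r$. Then Proposition~\ref{standard}(1) and~\eqref{vsum} give (1).

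For (2), we know from~\eqref{kkt} that $G\theta^j\le b+v_{\theta^j}$. We also have $G\theta^j=-\sum_{i\ne j}G\theta^i$. Thus
$$|G\theta^j|\le mb+\sum_iv_{\theta^i}.$$
By Lemma~\ref{green}, the sum of $b$ over $B(0,4r)$ is at most $Cs^dLr^2\le C\epsilon r^{d+2}$. The other terms are bounded by~\eqref{vsum}.
\end{proof}

\section{Few steps are made far from the origin}\label{core}

Let $\zeta$ be a bounded stopping time for $(\F_k)$. We define
$$T=\E\sum_{k\le\zeta}\sum_j\sum_xu_k^j(x),\qquad
D(r)=\E\sum_{k\le\zeta}\sum_j\sum_{|x|>r}u_k^j(x).$$
These quantities are finite, because the walkers of the first $k$ rounds stay in $B(0,mk)$. We first bound the mean number of steps in one annulus.

\begin{prop}\label{annulus}
For every $\eta>0$, there exist positive constants $K,\kappa,r_0$, which do not depend on $\zeta$, such that for every $r\ge r_0$,
$$D(r)-D(2r)\le\eta D(r/4)+\eta r^{d+2}+K\big(r^{-d}T+r^{-1}D(\kappa r)\big).$$
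\end{prop}

\begin{proof}
\step{Idea of the proof.}
We cut time into periods during which the potentials hardly move at scale $r$. Within a period, each small ball keeps a positive density of sites that stop the walkers of some colour. These walkers make few steps in the ball. Since the potentials hardly move, all the colours make nearly the same mean number of steps there.

\step{Step 0. Choice of constants and periods.}
We use three parameters $\gamma\in(0,1/8)$, $\epsilon\in(0,1)$ and $L\ge L_0$. They will be chosen in this order, in terms of $\eta$. We then take $r$ large. We set $h=\gamma r$ and keep the notations of Section~\ref{obstacle}.

Let $\sigma_0=0$ and
$$\sigma_{i+1}=\zeta\wedge\inf\Big\{k>\sigma_i:\ \max_jJ(q_k^j-q_{\sigma_i}^j)>\lambda\Big\}.$$
The functions $q_k^j-q_{\sigma_i}^j$ are admissible by Lemma~\ref{charge}. The $i$-th \emph{period} consists of the rounds $\sigma_i+1,\dots,\sigma_{i+1}$. Let $\mathcal N$ be the number of non-empty periods.

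\step{Step 1. The number of periods.}
Fix a colour $j$, and work on the event $\{\sigma_i\le k<\sigma_{i+1}\}$, which belongs to $\F_k$. Write $\theta=q_k^j-q_{\sigma_i}^j$, $\mu=\mu_\theta$ and $v=v_\theta$. We have $J(\theta)\le\lambda$ and $\Delta v=Vv-\mu$.

By Lemmas~\ref{support} and~\ref{charge}, every site where $\mu>0$ has colour $j$ after round $k$. It keeps this colour until the next walker of colour $j+1$ stops, and this walker cannot step from it. Hence
$$\langle u_{k+1}^{j+1},\mu\rangle=0 .$$
Using~\eqref{dynkin} and Lemma~\ref{small}(1), we obtain
\begin{align*}
\E\big[v(X_{k+1}^j)-v(X_{k+1}^{j+1})\,\big|\,\F_k\big]
&=\E\big[\langle u_{k+1}^j-u_{k+1}^{j+1},Vv-\mu\rangle\,\big|\,\F_k\big]\\
&\le\E\big[\langle u_{k+1}^j,Vv\rangle\,\big|\,\F_k\big]\\
&\le CL^{-2}\,\E\Big[\sum_{|x|>r}u_{k+1}^j(x)\,\Big|\,\F_k\Big].
\end{align*}
By Lemma~\ref{far}, a walker that stops at $X$ after $\tau$ steps satisfies, given the past,
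$$\E\,\omega(X)\le s^{-d}\,\E\tau+Cs^{-1}\,\E S(s/4).$$
We now apply Lemma~\ref{increment}, and sum over the rounds and the colours. Recall that $J(0)=0$, and that every non-empty period, except perhaps the last one, ends with a value of $J$ larger than $\lambda$. This gives
\begin{equation}\label{periods}
\lambda\,(\E\mathcal N-1)\le C\big(L^{-2}D(r)+s^{-d}T+s^{-1}D(s/4)\big).
\end{equation}

\step{Step 2. The potentials hardly move during a period.}
For $\sigma_i\le k<\sigma_{i+1}$, Lemma~\ref{small}(2) applies to the family $(q_k^j-q_{\sigma_i}^j)_j$. By Lemma~\ref{green}, one more round changes the sum in that lemma by at most $CLr^2$. This is smaller than $\epsilon r^{d+2}$ for $r$ large. Thus, for all $k,k'\in[\sigma_i,\sigma_{i+1}]$ and every $j$,
\begin{equation}\label{frozen}
\sum_{x\in B(0,4r)}|G(q_k^j-q_{k'}^j)(x)|\le C\epsilon r^{d+2}.
\end{equation}

\step{Step 3. In each small ball, one colour is blocked.}
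Fix a ball $B=B(x,h)$ with $r<|x|\le2r$, and a non-empty period $i$. Let $\pi$ be the first $k\in[\sigma_i,\sigma_{i+1}]$ such that fewer than half of the sites of $B$ are white after round $k$. If there is no such $k$, let $\pi=\sigma_{i+1}$.

Throughout the rounds $\sigma_i+1,\dots,\pi$, the ball $B$ contains at least $|B|/2-m\ge ch^d$ white sites. We say that all the walkers of these rounds are \emph{blocked} for $B$.

If $\pi<\sigma_{i+1}$, choose in an $\F_\pi$-measurable way a colour $j$ that occupies at least $|B|/(2m)$ sites of $B$ after round $\pi$. Let $\chi:\Zd\to[0,1]$ be equal to $1$ on $B$, vanish outside $B(x,2h)$, and satisfy $|\op\chi|\le Ch^{-2}$. For $\pi\le k\le\sigma_{i+1}$, Lemma~\ref{charge}(1) and~\eqref{frozen} give
$$\langle\chi,a_k^j\rangle\ge\langle\chi,a_\pi^j\rangle+\langle\op\chi,G(q_k^j-q_\pi^j)\rangle
\ge\frac{|B|}{2m}-C\epsilon\gamma^{-d-2}h^d .$$
We require $\epsilon\gamma^{-d-2}$ to be so small that the right-hand side is at least $|B|/(4m)$. Then, in each of the rounds $\pi+1,\dots,\sigma_{i+1}$, the walker of colour $j+1$ finds at least $ch^d$ sites of colour $j$ in $B(x,2h)$. We say that these walkers are also blocked for $B$.

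Whether a walker is blocked is known when it starts. Summing Lemma~\ref{absorb}(2) over the walkers of the first $\zeta$ rounds, we get
\begin{multline}\label{blocked}
\E[\text{number of steps made from $B$ by walkers blocked for $B$}]\\
\le Ch^2\,\E[\text{number of walkers that stop in }B(x,4h)].
\end{multline}

\step{Step 4. The other colours do no better.}
Assume that $\pi<\sigma_{i+1}$, and consider the rounds $\pi+1,\dots,\sigma_{i+1}$. Let $U^l$ be the number of steps made from $B$ by walkers of colour $l$ during these rounds. Let $U^{\mathrm{out}}$ be the number of steps made outside $B(0,r)$ by all the walkers of these rounds.

The function $f=G\1_B$ satisfies $\Delta f=Vf-\1_B$. By Lemma~\ref{green}, we have $0\le Vf\le C/L$, and $Vf$ vanishes on $B(0,r)$. By~\eqref{frozen}, we have $|\langle f,q_{\sigma_{i+1}}^l-q_\pi^l\rangle|\le C\epsilon r^{d+2}$. Summing~\eqref{dynkin} over the rounds, we obtain for every colour $l$
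$$\big|\E[U^l-U^{l+1}\,|\,\F_\pi]\big|\le C\epsilon r^{d+2}+CL^{-1}\E[U^{\mathrm{out}}\,|\,\F_\pi].$$
Going round the cycle from the blocked colour $j+1$, we deduce that
\begin{equation}\label{others}
\E\Big[\sum_lU^l\,\Big|\,\F_\pi\Big]\le m\,\E[U^{j+1}\,|\,\F_\pi]+C\epsilon r^{d+2}+CL^{-1}\E[U^{\mathrm{out}}\,|\,\F_\pi].
\end{equation}

\step{Conclusion.}
Take a maximal $h$-separated subset of $\{r<|x|\le2r\}$. It has at most $C\gamma^{-d}$ points, and the balls $B(x,h)$ around these points cover the annulus. The balls $B(x,4h)$ have bounded overlap and lie in $\{|y|\ge r/2\}$. By Lemma~\ref{far}(1), the mean number of walkers that stop in this last region is at most $Cr^{-2}D(r/4)$.

We sum~\eqref{others} over the periods, use~\eqref{blocked}, and then sum over the balls. This gives
$$D(r)-D(2r)\le C\gamma^2D(r/4)+C\gamma^{-d}\big(\epsilon r^{d+2}\,\E\mathcal N+L^{-1}D(r)\big).$$
Since $\epsilon r^{d+2}/\lambda=L/\epsilon$ and $D(r)\le D(r/4)$, the bound~\eqref{periods} yields
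\begin{align*}
D(r)-D(2r)\le{}&C\Big(\gamma^2+\frac{\gamma^{-d}}{\epsilon L}\Big)D(r/4)+C\gamma^{-d}\epsilon\,r^{d+2}\\
&+C\gamma^{-d}\frac L\epsilon\big(s^{-d}T+s^{-1}D(s/4)\big).
\end{align*}
Choose $\gamma$ small, then $\epsilon$ small, then $L$ large, so that both coefficients in the first line are at most $\eta$. The ratio $s/r$ is then a fixed constant, and the proposition follows with $\kappa=s/(4r)$.
\end{proof}

We now sum over the annuli, after stopping the process when it becomes too large.

\begin{prop}\label{global}
For every $\eta>0$, there exists $K$ with the following property. Let $n\ge1$, $R\ge m$ and $\zeta=n\wedge\inf\{k:\ \rho_k>R\}$. Then
$$T+\sup_{r\ge1}r^dD(r)\le Kn+\eta R^{2d+2}.$$
\end{prop}

\begin{proof}
Each walker increases the radius of the painted region by at most $1$. Hence $D(r)=0$ for $r\ge2R$, and $M=\sup_{r\ge1}r^dD(r)$ is finite.

Let $\eta'\le4^{-d}/8$, and take $K,\kappa,r_0$ from Proposition~\ref{annulus} applied to $\eta'$. Increase $r_0$ so that $r_0\ge4$, $\kappa r_0\ge1$ and $K\kappa^{-d}/r_0\le1/8$. Then, for $r_0\le r\le2R$,
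$$r^d\big(D(r)-D(2r)\big)\le M/4+\eta'(2R)^{2d+2}+KT .$$
For $r>2R$, the left-hand side is zero and the inequality still holds. Summing over $r,2r,4r,\dots$, we get for every $r\ge r_0$
$$r^dD(r)\le M/2+2\eta'(2R)^{2d+2}+2KT.$$
For $r\le r_0$, we simply have $r^dD(r)\le r_0^dT$. With $K'=4K+r_0^d$, it follows that
\begin{equation}\label{Mbound}
M\le K'T+4\eta'(2R)^{2d+2}.
\end{equation}

On the other hand, Lemma~\ref{far}(3) gives, for every $\ell\ge2$,
\begin{equation}\label{Tbound}
T\le C\ell^2n+C\ell^{-d}M .
\end{equation}
Choose $\ell$ such that $CK'\ell^{-d}\le1/2$, and insert~\eqref{Tbound} in~\eqref{Mbound}. We obtain
$$M\le2CK'\ell^2n+8\eta'(2R)^{2d+2}.$$
Finally, \eqref{Tbound} with $\ell=2$ gives $T\le C(n+M)$. It remains to take $\eta'$ small in terms of $\eta$.
\end{proof}

\section{Size of the painted region}\label{size}

Proposition~\ref{global} implies that few walkers go halfway to distance $R$. To bound the radius, we must still exclude a thin tentacle. We do so by crossing a sequence of shells, a method that is familiar for internal aggregation~\cite{AG,JLS}.

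\begin{prop}\label{radius}
For every $\epsilon>0$, there exists $K$ such that
$$\forall n\ge1\qquad\P\big(\rho_n>Kn^{1/(2d+2)}\big)\le\epsilon.$$
\end{prop}

\begin{proof}
Let $R=Kn^{1/(2d+2)}$, and define $\zeta$ as in Proposition~\ref{global}. Let $W(r)$ be the number of walkers of the first $\zeta$ rounds that visit $\{|x|\ge r\}$. We will choose an integer $t\ge1$, then $\delta\in(0,1)$, then $K$.

\step{Step 1. Few walkers go halfway.}
Let $\eta>0$. For $K$ large enough, Lemma~\ref{far}(1) and Proposition~\ref{global} give, for every $n\ge1$,
$$\E W(R/2)\le CR^{-2}D(R/4)\le C\eta R^d .$$
For any given $\delta$, Markov's inequality therefore shows that, if $K$ is large enough,
\begin{equation}\label{half}
\P\big(W(R/2)>\delta R^d\big)\le\epsilon/2 .
\end{equation}

\step{Step 2. Each shell halves their number.}
Define
$$w_i=2^{-i}\delta R^d,\qquad \ell_i=1+C_1w_i^{1/d},\qquad r_0=R/2,\qquad r_{i+1}=r_i+6\ell_i(t+i+1).$$
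The constant $C_1$ depends only on $d$. It is chosen so that every ball of radius $2\ell_i$ has at least $2w_i$ sites.

Consider one of the first $\lfloor w_i\rfloor$ walkers to visit $\{|x|\ge r_i\}$. While it walks, this region contains fewer than $w_i$ painted sites. So at least half of the sites are white in any ball of radius $2\ell_i$ contained in the region.

Apply Lemma~\ref{absorb}(1) at the first time when the norm of the walker is at least $r_i+6\ell_ik$, for $k=1,\dots,t+i$. Each time, the walker stops before it reaches the next level with conditional probability at least $p$, where $p\in(0,1)$ depends only on $d$. It thus reaches $\{|x|\ge r_{i+1}\}$ with conditional probability at most $(1-p)^{t+i}$. By Markov's inequality,
\begin{equation}\label{shell}
\P\big(W(r_i)\le w_i,\ W(r_{i+1})>w_{i+1}\big)\le2(1-p)^{t+i}.
\end{equation}

\step{Conclusion.}
Choose $t$ such that the sum over $i\ge0$ of the bounds~\eqref{shell} is at most $\epsilon/2$. Let $I$ be the first index such that $w_I<1$. Then $I\le C\log R$, and
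$$r_I-R/2\le Ct\big(\delta^{1/d}R+\log^2R\big).$$
Choose $\delta$ small, then $K$ large, so that $r_I\le R$ and~\eqref{half} holds. With probability at least $1-\epsilon$, we then have $W(r_I)=0$. In this case $\rho_\zeta\le R$, which forces $\zeta=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{activity}]
By Proposition~\ref{radius}, there exists $K_1\ge m$ such that $\rho_n\le R:=K_1n^{1/(2d+2)}$ with probability at least $1-\epsilon/2$. On this event, $\zeta=n$. Proposition~\ref{global} with $\eta=1$ gives $T+r^dD(r)\le K_2n$, where $K_2$ depends neither on $n$ nor on $r$. We conclude by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds follow from Proposition~\ref{radius}, since $N_n^j\le(2\rho_n+1)^d$.

For the lower bounds, we adapt the martingale of~\cite{GLS}. Fix a colour $j$. List in chronological order the steps of the walkers of colours $j$ and $j+1$, and change the sign of those of colour $j+1$. The sign of each step is known before the step is made. The partial sums $(Z_t)$ of this list therefore form a simple random walk on $\Zd$.

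At the end of round $k$, the partial sum equals $\sum_xx\,q_k^j(x)$. By Lemma~\ref{charge}(2), its norm is at most $2\rho_kN_k^j$. During round $k+1$, it moves away from this value by at most $2\rho_{k+1}$. The sequences $(\rho_k)$ and $(N_k^j)$ are non-decreasing, and the first $n$ rounds contribute at least $n$ steps to the list. Hence
$$|Z_n|\le2\rho_n(N_n^j+1).$$

By the central limit theorem, there exists $\delta>0$ such that $\P(|Z_n|<\delta\sqrt n)\le\epsilon/(2m)$ for $n$ large. By Proposition~\ref{radius}, there exists $K$ such that $\rho_n\le Kn^{1/(2d+2)}$ with probability at least $1-\epsilon/2$. Thus, for $n$ large, with probability at least $1-\epsilon$,
$$\forall j\in\Z/m\Z\qquad N_n^j+1\ge\frac{\delta}{2K}\,n^{\frac12-\frac1{2d+2}}=\frac{\delta}{2K}\,n^{\frac d{2d+2}}.$$
The lower bound on $\rho_n$ follows, again from $N_n^j\le(2\rho_n+1)^d$.
\end{proof}

\section{Concluding remarks}

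The proof uses two features of the rule. Each colour has a single predator, which cannot cross it, and each colour has a single prey. The first feature gives the sign of the drift in Step~1 of Proposition~\ref{annulus}. Together, they give the bounded charges of Lemma~\ref{charge}. The length of the cycle only enters the constants, and the argument does not exclude $m=2$. It does not apply to three or more colours that all beat each other, another variant proposed in~\cite{GLS}, because a site can then be removed by walkers of several colours.

Theorem~\ref{main} gives the order of growth, but not a limit law. It is natural to expect that the colouring, rescaled by $n^{1/(2d+2)}$, converges to a random pattern driven by the Brownian limits of the dipole moments $\sum_xx\,q_n^j(x)$. We have not proved this, even on the line. In dimension $d\ge2$, we also do not know whether the rescaled painted region is close to a ball.

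\end{document}
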